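\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\hocolim{\operatorname{\underline{hocolim}}}
\def\thocolim{\operatorname{hocolim}}
\def\supp{\operatorname{supp}}
\def\K{{\mathcal K}}

\begin{document}

\title[Open stars and homotopy colimits over posets]
{Open stars in homotopy colimits and a direct proof of a theorem of
Fern\'andez and Minian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Fern\'andez and Minian's generalization of
Thomason's theorem, which compares the homotopy colimit of a diagram of spaces
with the Grothendieck construction on a diagram of poset models. The proof uses
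only Lebesgue's covering lemma and the description of weak equivalences by
lifting of discs. It applies to infinite posets as well, and McCord's weak
equivalence between a poset and its order complex is obtained as a particular
case.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a diagram of posets indexed by a poset $P$, with transition maps
$g_{qp}:X_q\to X_p$ for $q\leq p$. Its \emph{Grothendieck construction}, or
\emph{non-Hausdorff homotopy colimit}, is the set
$\hocolim X=\coprod_{p\in P}X_p$ with the following order: for $x\in X_q$ and
$y\in X_p$,
\[
x\leq y\quad\Longleftrightarrow\quad
q\leq p\ \text{ and }\ g_{qp}(x)\leq y\ \text{ in }X_p .
\]
By a theorem of Thomason \cite{Th}, the order complex of this poset models the
homotopy colimit of the order complexes of the $X_p$. Regarding finite posets as
topological spaces, Fern\'andez and Minian \cite[Thm 3.1]{FM} showed that the
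order complexes of the $X_p$ can be replaced by any spaces which map compatibly
to the $X_p$ by weak equivalences.

Their proof rests on McCord's theorem on basis-like open covers
\cite[Thm 6]{Mc}, which is itself a nontrivial result (see
\cite[Section 2]{DI} for a comparison with the related theorems of Gray and
May). To verify its hypothesis, they reduce certain open sets of $\hocolim X$ by
a double induction on beat points, and they deform the preimages of these sets
in two stages. One can also connect the two homotopy colimits by a zigzag of
weak equivalences, by combining the theorems of Thomason and McCord with the
homotopy invariance of homotopy colimits of arbitrary spaces
\cite[Appendix A]{DI} (cf.\ \cite[Cor 2.3]{Ca}).

In this note we prove the theorem without any of these results. Finiteness plays
no role in the argument, so we omit it from the statement.

\begin{theorem*}
Let $K$ be a diagram of topological spaces and $X$ a diagram of posets, both
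indexed by a poset $P$. Every morphism of diagrams $\phi:K\to X$ whose
components $\phi_p:K_p\to X_p$ are weak homotopy equivalences induces a weak
homotopy equivalence
\[\hat\phi:\thocolim K\to\hocolim X.\]
\end{theorem*}

When $P$ and the $X_p$ are finite this is exactly \cite[Thm 3.1]{FM}, with the
same map $\hat\phi$.

The idea is that only the chains of $P$ need to be considered. A map from a disc
to $\hocolim X$ labels each point of the disc with an element of $P$. By
continuity, each point is the center of a ball on which its own label is the
maximum. If all the radii are halved, two balls can meet only when the labels of
their centers are comparable. Hence each simplex of a fine triangulation
determines a chain of $P$. Over the open star of a chain with minimum $p$, a
straight-line homotopy reduces $\hat\phi$ to $\phi_p$. The disc can therefore be
lifted one simplex at a time.

Several ingredients are well known. Lifting over small simplices is the method
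of Gray \cite[16.24]{Gr} and May \cite{Ma1} for covers by two open sets, and the
induction is that of Walker's carrier lemma \cite{Wa} (see \cite{dS} for a recent
development of that lemma). Halving radii is a familiar device in metric
topology. It takes here the place of the results of Kong and Khalimsky \cite{KK}
and Wofsey \cite{Wo} on lifting maps to the order complex of a poset (cf.\
\cite[Section 4]{BG}). Our contribution is the observation that these devices,
applied to the open stars of chains, prove the theorem directly.

In Section 2 we recall the definition of $\hat\phi$ and examine it over an open
star. In Section 3 we prove the theorem and deduce the theorems of McCord and
Thomason on order complexes.

\section{The comparison map and open stars}

Let $I=[0,1]$. A poset $P$ is given the topology whose open sets are the
downsets. Order preserving maps are then continuous, and the topology of a
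product of two posets is the product topology. Poset maps $f\leq g$ are homotopic
(cf.\ \cite{St}): take $f$ for $t<1$ and $g$ for $t=1$, so that the preimage of a
downset $W$ is the open set $(f^{-1}(W)\times[0,1))\cup(g^{-1}(W)\times I)$.

All \emph{chains} will be finite and non-empty. They are the simplices of the
order complex $\K(P)$, which carries the weak topology. The support $\supp\beta$
of a point $\beta\in\K(P)$ is the chain of vertices where its barycentric
coordinates are positive. The map $\mu:\K(P)\to P$ given by
$\mu(\beta)=\min\supp\beta$ is continuous, because $\mu(\beta)$ lies in a downset
$W$ if and only if $\beta$ has a positive coordinate at some vertex of $W$. We
write $F_q=\{p\in P: p\geq q\}$.

The only result from homotopy theory needed for the theorem is the following
standard reformulation of the definition of weak equivalence
\cite[Chapter 9, \S6]{Ma2}. It requires no separation axioms. A \emph{lifting
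problem} for a map $e:Y\to Z$ consists of a closed simplex $D$ of dimension
$n\geq 0$, maps $u:\partial D\to Y$ and $v:D\to Z$, and a homotopy
$h:v|_{\partial D}\simeq eu$. A \emph{solution} is an extension of $u$ to $D$
together with an extension of $h$ to a homotopy $v\simeq eu$ on $D$.

\begin{lemma}\label{lifting}
If $e$ is a weak equivalence, every lifting problem for $e$ has a solution.
Conversely, $e$ is a weak equivalence if every lifting problem in which
$v|_{\partial D}=eu$ and $h$ is the constant homotopy has a solution.
\end{lemma}

From now on $\phi:K\to X$ is as in the theorem, and $f_{qp}:K_q\to K_p$ denote
the transition maps of $K$. Put $G=\hocolim X$ and let $\pi:G\to P$ be the poset
map which sends $X_p$ to $p$. As in \cite{FM}, the homotopy colimit of $K$ is the
quotient space
\[
H=\thocolim K=\Big(\coprod_{q\in P}K_q\times\K(F_q)\Big)\Big/\sim,
\]
where $(a,\beta)\sim(f_{qp}(a),\beta)$ for $q\leq p$, $a\in K_q$ and
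$\beta\in\K(F_p)$. We denote classes by $[a,\beta]$. The comparison map
$\hat\phi:H\to G$ is given by
\[
\hat\phi[a,\beta]=g_{q\mu(\beta)}(\phi_q(a))\in X_{\mu(\beta)}
\qquad(a\in K_q,\ \beta\in\K(F_q)).
\]
This formula respects the identifications because $\phi_pf_{qp}=g_{qp}\phi_q$. It
is continuous because on $K_q\times\K(F_q)$ it is $\phi_q\times\mu$ followed by
the order preserving map $X_q\times F_q\to G$, $(x,p)\mapsto g_{qp}(x)$.

For $p\in P$ and for a chain $c$ of $P$, consider the open sets
\begin{align*}
H_p&=\{[a,\beta]\in H: p\in\supp\beta\}, & H_c&=\bigcap_{p\in c}H_p,\\
G_p&=\{x\in G:\pi(x)\leq p\}, & G_c&=\bigcap_{p\in c}G_p=G_{\min c}.
\end{align*}
Thus $H_c$ is the part of $H$ lying over the open star of $c$ in $\K(P)$. Since
$\pi\hat\phi[a,\beta]=\min\supp\beta$, we have $\hat\phi(H_c)\subseteq G_c$, and
also
\begin{equation}\label{own}
y\in H_{\pi\hat\phi(y)}\quad\text{for every }y\in H.
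\end{equation}

\begin{proposition}\label{star}
For every chain $c$, the restriction $\hat\phi:H_c\to G_c$ is a weak equivalence.
\end{proposition}

\begin{proof}
Let $p$ be the minimum of $c$ and $b$ its barycenter. Let $i(a)=[a,b]$ and let
$j$ be the inclusion. Since $\mu(b)=p$, the square
\[
\xymatrix{K_p\ar[r]^{\phi_p}\ar[d]_i & X_p\ar[d]^j\\
H_c\ar[r]^{\hat\phi} & G_c}
\]
commutes, so it suffices to give homotopy inverses of $i$ and $j$. For $q\leq p$,
$a\in K_q$ and $x\in X_q$, put
\[r[a,\beta]=f_{qp}(a),\qquad s(x)=g_{qp}(x).\]
The map $s:G_c\to X_p$ preserves the order, $sj=1$ and $1\leq js$. Hence
$1\simeq js$. The map $r:H_c\to K_p$ satisfies $ri=1$, and $1\simeq ir$ by the
homotopy
\[([a,\beta],t)\mapsto[a,(1-t)\beta+tb],\]
which makes sense and stays in $H_c$ because $\supp b=c\subseteq\supp\beta$. The
formulas for $r$ and for this homotopy are continuous on representatives and
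respect the identifications. They therefore define continuous maps, since a
quotient map remains a quotient map when it is restricted over an open set and
when it is multiplied by $I$.
\end{proof}

\section{The comparison theorem and its consequences}

\begin{theorem}\label{main}
Let $P$ be a poset and let $\phi:K\to X$ be a morphism from a $P$-diagram of
spaces to a $P$-diagram of posets. If every $\phi_p$ is a weak equivalence, then
so is $\hat\phi:\thocolim K\to\hocolim X$.
\end{theorem}

\begin{proof}
By Lemma \ref{lifting}, it suffices to solve a lifting problem
$u:\partial D\to H$, $v:D\to G$ with $v|_{\partial D}=\hat\phi u$ and $h$
constant.

For $z\in D$ let $p(z)=\pi v(z)$. Then $v(z)\in G_{p(z)}$ and, by \eqref{own},
$u(z)\in H_{p(z)}$ if $z\in\partial D$. These two sets are open and $\partial D$
is closed in $D$, so there is $\varepsilon_z>0$ such that the open ball
$B(z,2\varepsilon_z)$ of $D$ satisfies
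\begin{equation}\label{balls}
v\big(B(z,2\varepsilon_z)\big)\subseteq G_{p(z)}
\quad\text{and}\quad
u\big(B(z,2\varepsilon_z)\cap\partial D\big)\subseteq H_{p(z)}.
\end{equation}
Put $B_z=B(z,\varepsilon_z)$. \emph{If $B_z$ meets $B_w$, then $p(z)$ and $p(w)$
are comparable.} Indeed, if, say, $\varepsilon_w\leq\varepsilon_z$, then
$w\in B(z,2\varepsilon_z)$, and \eqref{balls} gives $p(w)\leq p(z)$.

Cover $D$ by finitely many of these balls $B_{z_1},\ldots,B_{z_m}$. By Lebesgue's
lemma, we can subdivide $D$ so that each closed simplex $\sigma$ lies in one of
them. Then
\[c(\sigma)=\{p(z_k):\sigma\subseteq B_{z_k}\}\]
is a chain of $P$. By \eqref{balls}, $v(\sigma)\subseteq G_{c(\sigma)}$ and
$u(\sigma\cap\partial D)\subseteq H_{c(\sigma)}$.

We now extend $u$ and $h$ over the simplices, in order of increasing dimension,
in such a way that
\begin{equation}\label{carried}
u(\sigma)\subseteq H_{c(\sigma)}
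\quad\text{and}\quad
h(\sigma\times I)\subseteq G_{c(\sigma)}.
\end{equation}
This already holds for the simplices contained in $\partial D$. Let $\sigma$ be
any other simplex. Each proper face $\tau$ of $\sigma$ satisfies \eqref{carried}
by induction. Moreover $c(\tau)\supseteq c(\sigma)$, so
$H_{c(\tau)}\subseteq H_{c(\sigma)}$ and $G_{c(\tau)}\subseteq G_{c(\sigma)}$.
Therefore $u|_{\partial\sigma}$, $v|_\sigma$ and $h|_{\partial\sigma\times I}$
form a lifting problem for $\hat\phi:H_{c(\sigma)}\to G_{c(\sigma)}$. It has a
solution by Proposition \ref{star} and Lemma \ref{lifting}, and this is the
required extension over $\sigma$. After finitely many steps we obtain a solution
on all of $D$.
\end{proof}

We have used only the continuity of $\mu$. That it is a weak equivalence
\cite[Thm 2]{Mc} is now a particular case of the theorem.

\begin{corollary}[McCord]\label{mccord}
For every poset $P$, the map $\mu:\K(P)\to P$ is a weak equivalence.
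\end{corollary}

\begin{proof}
If every $K_p$ and every $X_p$ is a point, then $H=\K(P)$, $G=P$ and
$\hat\phi=\mu$.
\end{proof}

Thomason's theorem for posets follows as in \cite{FM}.

\begin{corollary}[Thomason]
For every diagram of posets $X$ indexed by a poset $P$, there are weak
equivalences
\[\thocolim\K X\longrightarrow\hocolim X\longleftarrow\K(\hocolim X).\]
In particular, if $P$ and the $X_p$ are finite, the two outer spaces are homotopy
equivalent.
\end{corollary}

\begin{proof}
A poset map sends the minimum of a chain to the minimum of its image, so the maps
$\mu:\K(X_p)\to X_p$ form a morphism of diagrams. By Corollary \ref{mccord},
Theorem \ref{main} applies to this morphism and gives the first arrow. The second
arrow is $\mu$. In the finite case both outer spaces are CW-complexes, and
Whitehead's theorem gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} J.A. Barmak and J. Galotto.
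\emph{Directed systems of A-spaces and weak cores}.
arXiv:2611.09886 (2026).

\bibitem{Ca} I. Carcac\'ia Campos.
\emph{From old categorical models to new ones through open covers}.
arXiv:2609.37843 (2026).

\bibitem{dS} V. de Silva.
\emph{Topological realizations of finite posets}.
arXiv:2610.15099 (2026).

\bibitem{DI} D. Dugger and D.C. Isaksen.
\emph{Hypercovers in topology}.
arXiv:math/0111287 (2001).

\bibitem{FM} X. Fern\'andez and E.G. Minian.
\emph{Homotopy colimits of diagrams over posets and variations on a theorem of
Thomason}. Homology Homotopy Appl. 18 (2016). Numbering as in arXiv:1407.5646.

\bibitem{Gr} B. Gray.
\emph{Homotopy theory: an introduction to algebraic topology}.
Academic Press (1975).

\bibitem{KK} T.Y. Kong and E. Khalimsky.
\emph{Polyhedral analogs of locally finite topological spaces}.
In: General topology and applications, Marcel Dekker (1990).

\bibitem{Ma1} J.P. May.
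\emph{Weak equivalences and quasifibrations}.
In: Groups of self-equivalences and related topics, Lecture Notes in Math. 1425,
Springer (1990), 91--101.

\bibitem{Ma2} J.P. May.
\emph{A concise course in algebraic topology}.
University of Chicago Press (1999).

\bibitem{Mc} M.C. McCord.
\emph{Singular homology groups and homotopy groups of finite topological spaces}.
Duke Math. J. 33 (1966), 465--474.

\bibitem{St} R.E. Stong.
\emph{Finite topological spaces}.
Trans. Amer. Math. Soc. 123 (1966), 325--340.

\bibitem{Th} R.W. Thomason.
\emph{Homotopy colimits in the category of small categories}.
Math. Proc. Cambridge Philos. Soc. 85 (1979), 91--109.

\bibitem{Wa} J.W. Walker.
\emph{Homotopy type and Euler characteristic of partially ordered sets}.
European J. Combin. 2 (1981), 373--384.

\bibitem{Wo} E. Wofsey.
\emph{On the algebraic topology of finite spaces}.
Manuscript (2008).

\end{thebibliography}

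\end{document}
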